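# A short proof that the JKO scheme converges to sticky-reflecting diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casteras, Monsaingeon and Santambrogio proved that the JKO scheme for the entropy relative to "volume plus surface measure" converges, along a subsequence, to a dissipative weak solution of the sticky-reflecting heat equation. We give a short proof of their full theorem. By duality, each JKO step has a positive Lipschitz density on the *closed* domain, and this density satisfies one pointwise minimality condition. The boundary condition, the dissipation bound, the discrete equation and the maximum principle all follow directly. The domain need not be convex. We also disprove their conjecture that the dissipation equals the squared metric slope.

## 1. Introduction

### Setting and statement

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded connected open set with boundary $\Gamma$ and outer normal $\nu$. Put $X=\overline\Omega$. Let $\mu$ be Lebesgue measure on $\Omega$ plus surface measure on $\Gamma$, and let $\bar\mu=\mu/\mu(X)$. Let $W$ be the Wasserstein distance on $\mathcal P(X)$ for the cost $|x-y|^2$. With $H(s)=s\log s-s+1\ge0$, set
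$$
\mathcal H(\rho\,|\,m)=\int H\Big(\frac{d\rho}{dm}\Big)\,dm\quad(+\infty\text{ unless }\rho\ll m),
\qquad \mathcal E=\mathcal H(\cdot\,|\,\mu).
$$

A function $u\in L^1(\mu)$ is a pair $\omega=u|_\Omega$, $\gamma=u|_\Gamma$. We write $\nabla_\mu u$ for the field equal to $\nabla\omega$ on $\Omega$ and to the tangential gradient $\nabla_\Gamma\gamma$ on $\Gamma$. Let $V\subset L^2(\mu)$ be the Hilbert space of pairs in $H^1(\Omega)\times H^1(\Gamma)$ whose second component is the trace of the first. The dissipation is
$$
\mathcal D(\rho)=4\int|\nabla_\mu\sqrt u|^2\,d\mu\quad\text{if }\rho=u\mu\text{ and }\sqrt u\in V,
\qquad \mathcal D(\rho)=+\infty\quad\text{otherwise}.
$$
Since $\operatorname{tr}(w^2)=(\operatorname{tr}w)^2$, this is the functional of [CMS]: the sum of the Fisher informations of $\omega$ and $\gamma$, subject to $\operatorname{tr}\omega=\gamma$.

The JKO scheme with step $\tau>0$ and its piecewise constant interpolant are
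$$
\rho^0=\rho_0,\qquad
\rho^{n+1}\in\operatorname*{argmin}_{\rho\in\mathcal P(X)}\Big\{\mathcal E(\rho)+\frac{W^2(\rho^n,\rho)}{2\tau}\Big\},
\qquad \rho^\tau_t=\rho^{\lceil t/\tau\rceil}.
$$
Put $p_1=2$, let $p_2\in(1,2)$ be arbitrary, and put $p_k=k/(k-1)$ for $k\ge3$.

**Theorem 1.** *Let $\rho_0\in\mathcal P(X)$ with $E_0:=\mathcal E(\rho_0)<\infty$. For every $\tau>0$ the scheme has a unique solution. Along some sequence $\tau\to0$ we have $W(\rho^\tau_t,\rho_t)\to0$ for all $t\ge0$. The limit $\rho_t=u_t\mu$ is a locally absolutely continuous curve, with metric speed $|\dot\rho_t|$, and has the following properties.*

**(i) Energy dissipation inequality.** *For all $T>0$,*
$$
\mathcal E(\rho_T)+\int_0^T\Big(\tfrac12|\dot\rho_t|^2+\tfrac12\mathcal D(\rho_t)\Big)\,dt\le \mathcal E(\rho_0).
$$

**(ii) Equation.** *The pair $u=(\omega,\gamma)$ is a weak solution of*
$$
\partial_t\omega=\Delta\omega\ \text{ in }\Omega,\qquad
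\omega=\gamma\ \text{ on }\Gamma,\qquad
\partial_t\gamma=\Delta_\Gamma\gamma-\partial_\nu\omega\ \text{ on }\Gamma .
$$
*That is, $\omega\in L^1_{\rm loc}([0,\infty);W^{1,p_d}(\Omega))$, $\gamma\in L^1_{\rm loc}([0,\infty);W^{1,p_{d-1}}(\Gamma))$, $\operatorname{tr}\omega_t=\gamma_t$ for a.e. $t$, and for all $\varphi\in C^1(X)$ and $0\le S<T$,*
$$
\int\varphi\,d(\rho_T-\rho_S)+\int_S^T\!\!\int\nabla_\mu\varphi\cdot\nabla_\mu u_t\,d\mu\,dt=0. \tag{1}
$$

**(iii) Decay.** *There is $\lambda>0$, depending only on $\Omega$, such that for all $t\ge0$,*
$$
\mathcal H(\rho_t|\bar\mu)\le e^{-2\lambda t}\mathcal H(\rho_0|\bar\mu),\qquad
|\rho_t-\bar\mu|_{TV}\le e^{-\lambda t}\sqrt{\tfrac12\mathcal H(\rho_0|\bar\mu)},
$$
*where $|\rho-\bar\mu|_{TV}=\sup_A|\rho(A)-\bar\mu(A)|$.*

**(iv) Bounds.** *If $\rho_0\le c\mu$ for a constant $c$, then $\rho_t\le c\mu$ for all $t$. The same holds with $\ge$.*

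### Previous work

The scheme is due to Jordan, Kinderlehrer and Otto [JKO]. For convex $\Omega$, Theorem 1 is the main result of Casteras, Monsaingeon and Santambrogio [CMS], and theirs is the only earlier proof I know. The later paper [BMRR] studies other boundary diffusivities and refers to [CMS] for the present case. The paper [CFM] treats non-convex domains through a chain rule, for reference measures with no boundary part.

The obstacle identified in [CMS] is that the iterates charge $\Gamma$, so Brenier's theorem does not apply. Their proof uses:

1. a lower bound on the metric slope of $\mathcal E$, obtained from two heat flows, a three-parameter boundary-layer perturbation and a Lebesgue-point lemma for thin boxes;
2. a regularization of $\mu$ and $\Gamma$-convergence, to derive the Euler–Lagrange equation;
3. a second regularization and an external comparison result, for (iv);
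4. geodesic interpolation, compactness of measure-valued momenta, and a proof that the limiting boundary momentum is tangential;
5. the logarithmic Sobolev inequality of [BRW].

### What is new

Our proof removes items 1–4. We never need a transport map, and the pointwise condition $(\star)$ of Lemma 2 takes its place. The inequality in item 5 is proved in one paragraph. Only textbook results are quoted, and convexity of $\Omega$ is never used. Section 5, which is not needed for Theorem 1, recovers the slope bound of [CMS] and disproves their Conjecture 2.

The general tools are known. For absolutely continuous reference measures, it is classical that a JKO step is the exponential of a Kantorovich potential, up to constants [S, Ch. 8]. The dual of a JKO step is studied in [JKT], and conditions like $(\star)$ describe Cournot–Nash equilibria [BC]. Our observation is that this description holds for the singular measure $\mu$ and already contains the whole coupling between $\Omega$ and $\Gamma$. We also use the Taylor expansion argument of [JKO] and, as in [CMS], De Giorgi's device of varying the time step [AGS, Ch. 3].

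## 2. Quoted facts

We use the Sobolev, trace, Poincaré and Pinsker inequalities, the theorems of Rellich and Rademacher, and the following three facts.

**(F1) Compactness.** The space $(\mathcal P(X),W)$ is compact, and $W$ metrizes narrow convergence [S, §5.1–5.2]. Relative entropy is convex and lower semicontinuous. If $u_k\mu\to u\mu$ with bounded entropy, then $u_k\rightharpoonup u$ in $L^1(\mu)$. The last assertion follows from the Dunford–Pettis theorem, since $H$ is superlinear.

**(F2) Kantorovich duality** [S, Prop. 1.11 and Thm. 1.39]. Fix $\tau>0$. Let $K$ be the set of $(\operatorname{diam}X/\tau)$-Lipschitz functions on $X$ that vanish at a fixed point. It is convex and compact in $C(X)$. For all $\sigma,\rho\in\mathcal P(X)$,
$$
\frac{W^2(\sigma,\rho)}{2\tau}=\max_{f\in K}\Big\{\int Qf\,d\sigma-\int f\,d\rho\Big\},
\qquad Qf(x)=\min_{z\in X}\Big\{f(z)+\frac{|x-z|^2}{2\tau}\Big\}.
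$$

**(F3) Minimax theorem** [F, Thm. 2]. Let $C$ be a convex set and $K$ a compact convex set, both nonempty. Let $\Phi:C\times K\to\mathbb R$ be convex in the first variable, and concave and continuous in the second. Then $\inf_C\max_K\Phi=\max_K\inf_C\Phi$.

## 3. Three lemmas

**Lemma 2.** *Let $\sigma\in\mathcal P(X)$ and $\tau>0$. The functional $F=\mathcal E+W^2(\sigma,\cdot)/2\tau$ has a unique minimizer $J_\tau\sigma=u\mu$. The density $u$ is positive and Lipschitz on $X$. If $\pi$ is an optimal plan from $\sigma$ to $u\mu$, then for $\pi$-a.e. $(x,y)$,*
$$
y\ \text{ minimizes }\ z\mapsto\log u(z)+\frac{|x-z|^2}{2\tau}\ \text{ over }X. \tag{$\star$}
$$

*Proof.* A minimizer exists by (F1), and $F(\bar\mu)<\infty$. For $\rho\in C=\{\mathcal E<\infty\}$ and $f\in K$, put
$$
\Phi(\rho,f)=\mathcal E(\rho)-\int f\,d\rho+\int Qf\,d\sigma .
$$
By (F2), $F=\max_{f\in K}\Phi(\cdot,f)$ on $C$. The map $f\mapsto Qf$ is pointwise concave and $1$-Lipschitz for the uniform norm. So (F3) gives $f\in K$ with $\inf_C\Phi(\cdot,f)=\min F$. For any minimizer $\rho$ of $F$,
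$$
\min F\le\Phi(\rho,f)\le F(\rho)=\min F,
$$
and both inequalities are equalities.

The first equality says that $\rho$ minimizes $\Phi(\cdot,f)$. Put $u=e^f/\int e^f d\mu$, which is positive and Lipschitz. Then $\Phi(\cdot,f)$ differs by a constant from $\mathcal H(\cdot\,|\,u\mu)$, whose only minimizer is $u\mu$. Hence $\rho=u\mu$.

The second equality says that
$$
\int\Big(f(y)+\frac{|x-y|^2}{2\tau}-Qf(x)\Big)\,d\pi=0 .
$$
The integrand is nonnegative, so it vanishes $\pi$-a.e. This is $(\star)$. ∎

Call $\varphi\in C_c^\infty(\mathbb R^d)$ a *Neumann function* if $\partial_\nu\varphi=0$ on $\Gamma$. Let $L\varphi$ be the bounded function equal to $\Delta\varphi$ on $\Omega$ and to $\Delta_\Gamma\varphi$ on $\Gamma$. For such $\varphi$, Green's formula on $\Omega$ and on $\Gamma$ gives
$$
\int\nabla_\mu\varphi\cdot\nabla_\mu u\,d\mu=-\int (L\varphi)\,u\,d\mu
\qquad\text{for }u\in W^{1,1}(\Omega)\times W^{1,1}(\Gamma). \tag{2}
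$$

**Lemma 3.** *Let $\rho=J_\tau\sigma$.*

(a) $\mathcal D(\rho)\le W^2(\sigma,\rho)/\tau^2$.

(b) *For every Neumann function $\varphi$,*
$$
\Big|\int\varphi\,d(\rho-\sigma)-\tau\int L\varphi\,d\rho\Big|\le\tfrac12\|\nabla^2\varphi\|_\infty W^2(\sigma,\rho).
$$

(c) *If $\sigma\le c\mu$, then $\rho\le c\mu$. If $\sigma\ge c\mu$, then $\rho\ge c\mu$.*

*Proof.* Take $u$ and $\pi$ as in Lemma 2. Let $P_y$ be the identity for $y\in\Omega$, and the orthogonal projection onto $T_y\Gamma$ for $y\in\Gamma$. By Rademacher's theorem, the restrictions of $\log u$ to $\Omega$ and to $\Gamma$ are differentiable $\mu$-a.e., hence $\rho$-a.e. Restrict $z$ in $(\star)$ to whichever of $\Omega$ and $\Gamma$ contains $y$. The derivative vanishes at the minimum, so
$$
\tau\,\nabla_\mu\log u(y)=P_y(x-y)\qquad\text{for }\pi\text{-a.e. }(x,y). \tag{3}
$$

(a) The function $\sqrt u$ is Lipschitz on $X$, so it satisfies the trace condition and lies in $V$. By (3),
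$$
\tau^2\mathcal D(\rho)=\tau^2\int|\nabla_\mu\log u|^2\,d\rho=\int|P_y(x-y)|^2\,d\pi\le W^2(\sigma,\rho).
$$

(b) By Taylor's formula, $\int\varphi\,d(\rho-\sigma)=\int(\varphi(y)-\varphi(x))\,d\pi$ differs from $\int\nabla\varphi(y)\cdot(y-x)\,d\pi$ by at most $\frac12\|\nabla^2\varphi\|_\infty W^2(\sigma,\rho)$. The Neumann condition gives $\nabla\varphi(y)=P_y\nabla\varphi(y)=\nabla_\mu\varphi(y)$. So by (3) and (2),
$$
\int\nabla\varphi(y)\cdot(y-x)\,d\pi=-\tau\int\nabla_\mu\varphi\cdot\nabla_\mu u\,d\mu=\tau\int L\varphi\,d\rho .
$$

(c) Taking $z=x$ in $(\star)$ gives $u(y)\le u(x)$ for $\pi$-a.e. $(x,y)$. If $\sigma\le c\mu$, the set $A=\{u>c\}$ therefore satisfies
$$
\int_Au\,d\mu=\pi\{u(y)>c\}\le\pi\{u(x)>c\}=\sigma(A)\le c\mu(A).
$$
This forces $\mu(A)=0$. Likewise, if $\sigma\ge c\mu$, then $B=\{u<c\}$ satisfies $\int_Bu\,d\mu\ge\sigma(B)\ge c\mu(B)$, so $\mu(B)=0$. ∎

The last lemma concerns $\mathcal D$ alone. Part (b) is the classical passage from a Sobolev inequality to a logarithmic one.

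**Lemma 4.** (a) *$\mathcal D$ is lower semicontinuous on $\mathcal P(X)$.*

(b) *There is $\lambda=\lambda(\Omega)>0$ such that $4\lambda\,\mathcal H(\cdot\,|\,\bar\mu)\le\mathcal D$ on $\mathcal P(X)$.*

*Proof.* (a) Let $u_k\mu\to\rho$ with $\mathcal D(u_k\mu)\le M$. Then $\sqrt{u_k}$ is bounded in $V$. A subsequence converges to some $w\ge0$ weakly in $V$ and, by Rellich's theorem, strongly in $L^2(\mu)$. Thus $\rho=w^2\mu$ and $\mathcal D(\rho)\le M$.

(b) We may assume $\rho=w^2\bar\mu$ with $0\le w\in V$. Norms are taken with respect to $\bar\mu$, so $\|w\|_2=1$. Constants $C$ depend only on $\Omega$.

Let $p=2d/(d-1)$ and let $m\ge0$ be the mean of $w$ over $\Omega$. The Sobolev and trace inequalities map $H^1(\Omega)$ boundedly into $L^p(\Omega)$ and $L^p(\Gamma)$. With Poincaré's inequality, they give $\|w-m\|_p^2\le C\mathcal D(\rho)$. Also $|1-m|=\big|\|w\|_2-m\big|\le\|w-m\|_p$. Hence $\|w-1\|_p^2\le C\mathcal D(\rho)$.

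The function $H$ vanishes to second order at $1$ and grows like $s\log s$. So $H(s^2)\le C(s-1)^2(1+s^2)^{1/d}$ for all $s\ge0$. By Hölder's inequality,
$$
\mathcal H(\rho|\bar\mu)=\int H(w^2)\,d\bar\mu\le C\|w-1\|_p^2\Big(\int(1+w^2)\,d\bar\mu\Big)^{1/d}\le C\mathcal D(\rho).\qquad∎
$$

## 4. Proof of Theorem 1

By Lemma 2, the scheme has the unique solution $\rho^{n+1}=J_\tau\rho^n$.

### Step 1. The discrete energy inequality

Fix $\sigma$ with $\mathcal E(\sigma)<\infty$. For $r>0$ put
$$
e(r)=\min_\rho\Big\{\mathcal E(\rho)+\frac{W^2(\sigma,\rho)}{2r}\Big\},\qquad
g(r)=\frac{W(\sigma,J_r\sigma)}{r}.
$$
Taking $\rho=\sigma$ gives $e(r)\le\mathcal E(\sigma)$. In particular,
$$
W^2(\sigma,J_r\sigma)\le2r\,\mathcal E(\sigma). \tag{4}
$$
The function $e$ is concave in $1/r$, hence locally Lipschitz. The function $s\mapsto\mathcal E(J_r\sigma)+W^2(\sigma,J_r\sigma)/2s$ touches $e$ from above at $s=r$. So $e'(r)=-g(r)^2/2$ wherever $e'$ exists. Integrating over $(\varepsilon,\tau)$, using $e(\varepsilon)\le\mathcal E(\sigma)$ and letting $\varepsilon\to0$, we get De Giorgi's inequality
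$$
\mathcal E(J_\tau\sigma)+\frac\tau2\,g(\tau)^2+\frac12\int_0^\tau g(r)^2\,dr\le\mathcal E(\sigma). \tag{5}
$$

For $t=n\tau+r$ with $0<r\le\tau$, define
$$
v_\tau(t)=\frac{W(\rho^n,\rho^{n+1})}\tau,\qquad
\tilde\rho^\tau_t=J_r\rho^n,\qquad
g_\tau(t)=\frac{W(\rho^n,\tilde\rho_t^\tau)}r .
$$
Summing (5) with $\sigma=\rho^n$ over $0\le n<\lceil T/\tau\rceil$ gives
$$
\mathcal E(\rho^\tau_T)+\frac12\int_0^T\big(v_\tau^2+g_\tau^2\big)\,dt\le E_0\qquad\text{for all }T\ge0. \tag{6}
$$

### Step 2. Convergence and (i)

By the triangle inequality, Cauchy–Schwarz and (6), for $0\le s\le t$,
$$
W(\rho^\tau_s,\rho^\tau_t)\le\int_s^{t+\tau}v_\tau\le\sqrt{2E_0(t-s+\tau)}. \tag{7}
$$
Choose a sequence $\tau\to0$ along which $v_\tau\rightharpoonup v$ in $L^2(0,\infty)$ and $\rho^\tau_t$ converges for every rational $t\geq 0$. By (7), $\rho_t^\tau$ is then Cauchy for every $t\ge0$, and the limits satisfy $W(\rho_s,\rho_t)\le\int_s^tv$. So the limit curve is locally absolutely continuous, and $|\dot\rho_t|\le v(t)$ for a.e. $t$.

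By (4) and (6), $W(\tilde\rho^\tau_t,\rho^\tau_t)\le2\sqrt{2\tau E_0}$, so $\tilde\rho^\tau_t\to\rho_t$ as well. Lemmas 4(a) and 3(a) give, for $t>0$,
$$
\mathcal D(\rho_t)\le\liminf_{\tau\to0}\mathcal D(\tilde\rho^\tau_t)\le\liminf_{\tau\to0}g_\tau(t)^2 .
$$
Now take the lower limit in (6). Lower semicontinuity of $\mathcal E$, weak lower semicontinuity of the $L^2$ norm and Fatou's lemma give (i). In particular $\mathcal E(\rho_t)\le E_0$, so $\rho_t=u_t\mu$.

### Step 3. Proof of (ii)

*Regularity.* By (i), $\sqrt{u_t}\in V$ for a.e. $t$, which gives the trace condition. Also $\int_0^T\|\sqrt{u_t}\|_V^2\,dt<\infty$. In dimension $k$, the identity $\nabla(w^2)=2w\nabla w$ and the Hölder and Sobolev inequalities give $\|w^2\|_{W^{1,p_k}}\le C\|w\|_{H^1}^2$. Applied on $\Omega$ and on $\Gamma$, this yields the stated regularity. (Measurability in time follows from Pettis' theorem, since $t\mapsto u_t$ is weakly continuous in $L^1(\mu)$ by (F1).)

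*Neumann test functions.* It suffices to prove (1) for $S=0$. Let $\varphi$ be a Neumann function and $N=\lceil T/\tau\rceil$. By (6), $\sum_nW^2(\rho^n,\rho^{n+1})\le2\tau E_0$. Summing Lemma 3(b) therefore gives
$$
\Big|\int\varphi\,d(\rho^\tau_T-\rho_0)-\int_0^{N\tau}\!\!\int L\varphi\,d\rho^\tau_t\,dt\Big|\le\tau E_0\|\nabla^2\varphi\|_\infty .
$$
Since $L\varphi$ is bounded and $\mathcal E(\rho_t^\tau)\le E_0$, (F1) gives $\int L\varphi\,d\rho^\tau_t\to\int L\varphi\,d\rho_t$ for every $t$. Dominated convergence and (2) yield (1).

*General test functions.* Fix $b\in C_c^\infty(\mathbb R^d)$ with $b>0$ in $\Omega$, and with $b=0$ and $\nabla b=-\nu$ on $\Gamma$. For instance, take the signed distance to $\Gamma$, modified away from $\Gamma$. Given $\varphi\in C_c^\infty(\mathbb R^d)$, put
$$
\varphi_k=\varphi-b\,e^{-kb}\,\nabla b\cdot\nabla\varphi .
$$
On $\Gamma$ we have $\varphi_k=\varphi$ and $\partial_\nu\varphi_k=0$, so (1) holds for $\varphi_k$. In $\Omega$, both $be^{-kb}$ and its gradient $(1-kb)e^{-kb}\nabla b$ are uniformly bounded and tend to $0$ pointwise. Thus $\varphi_k\to\varphi$ and $\nabla_\mu\varphi_k\to\nabla_\mu\varphi$ boundedly and pointwise on $X$.

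Since $\nabla_\mu u$ is integrable on $(0,T)\times X$, dominated convergence gives (1) for $\varphi$. Restrictions of such $\varphi$ are dense in $C^1(X)$, which proves (ii).

### Step 4. Proof of (iii) and (iv)

Let $h_n=\mathcal H(\rho^n|\bar\mu)$, which differs from $\mathcal E(\rho^n)$ by a constant. Lemma 4(b), Lemma 3(a) and the minimality of $\rho^{n+1}$ give, in turn,
$$
(1+2\lambda\tau)h_{n+1}\le h_{n+1}+\frac\tau2\mathcal D(\rho^{n+1})\le h_{n+1}+\frac{W^2(\rho^n,\rho^{n+1})}{2\tau}\le h_n .
$$
Hence $\mathcal H(\rho^\tau_t|\bar\mu)\le(1+2\lambda\tau)^{-t/\tau}h_0$. Lower semicontinuity gives the first estimate in (iii). Pinsker's inequality $|\rho-\bar\mu|_{TV}^2\le\frac12\mathcal H(\rho|\bar\mu)$ gives the second.

Finally, Lemma 3(c) propagates each bound in (iv) to every $\rho^n$, and these bounds are preserved under narrow limits. This completes the proof of Theorem 1. ∎

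**Remark (the rate).** In (iii) one can take for $\lambda$ any $\Lambda>0$ with $2\Lambda\mathcal H(\cdot|\bar\mu)\le\mathcal D$, which is the constant used in [CMS]. Indeed, testing each of $J_r\sigma$ and $J_\tau\sigma$ in the problem solved by the other gives $\mathcal E(J_r\sigma)\ge\mathcal E(J_\tau\sigma)$ for $r<\tau$. For $\sigma=\rho^n$ it follows that $g(r)^2\ge2\Lambda h_{n+1}$ on $(0,\tau]$. Then (5) gives $(1+2\Lambda\tau)h_{n+1}\le h_n$.

## 5. Complement: the metric slope

The proof above does not use the slope
$$
|\partial\mathcal E|(\sigma)=\limsup_{\rho\to\sigma}\frac{(\mathcal E(\sigma)-\mathcal E(\rho))^+}{W(\sigma,\rho)} .
$$
The main technical result of [CMS], their Theorem 1, is the bound $\mathcal D\le|\partial\mathcal E|^2$ together with our Lemma 4(a). Their Conjecture 2 asserts equality. The bound follows from (5), and the conjecture is false.

**Proposition 5.** (a) *If $\mathcal E(\sigma)<\infty$, then $\mathcal D(\sigma)\le|\partial\mathcal E|^2(\sigma)$.*

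(b) *If $\Omega$ is the unit ball, there is $\sigma$ with bounded density such that $\mathcal D(\sigma)<\infty$ and $|\partial\mathcal E|(\sigma)=\infty$.*

*Proof.* (a) We may assume that the slope is finite. Let $M>|\partial\mathcal E|(\sigma)$. By (4), $J_\tau\sigma\to\sigma$ as $\tau\to0$. So $\mathcal E(\sigma)-\mathcal E(J_\tau\sigma)\le M\tau g(\tau)$ for small $\tau$, and (5) gives
$$
\frac1\tau\int_0^\tau g^2\,dr\le2Mg(\tau)-g(\tau)^2\le M^2 .
$$
By Lemmas 3(a) and 4(a), $\liminf_{r\to0}g(r)^2\ge\mathcal D(\sigma)$. Hence $\mathcal D(\sigma)\le M^2$.

(b) Let $a$ be smooth and positive on $(0,1]$, constant near $1$, and equal to $s|\log s|^{-3/2}$ near $0$. Let $\sigma$ have $\omega(x)=a(1-|x|)$ and $\gamma=0$, with $a$ chosen so that the mass is $1$. Near $0$ we have $a'(s)^2/a(s)\sim s^{-1}|\log s|^{-3/2}$, which is integrable. Also $\operatorname{tr}\omega=0=\gamma$. So $\mathcal D(\sigma)<\infty$.

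For small $\varepsilon$, the shell $\{1-\varepsilon<|x|<1\}$ has volume at most $\varepsilon|\Gamma|$ and $\sigma$-mass $m\ge c\,\varepsilon^2|\log\varepsilon|^{-3/2}$, with $c>0$ independent of $\varepsilon$. Move this mass radially onto $\Gamma$, where it has constant density $m/|\Gamma|$, and call the result $\sigma_\varepsilon$. Then $0<W(\sigma,\sigma_\varepsilon)\le\varepsilon\sqrt m$. Jensen's inequality on the shell gives
$$
\mathcal E(\sigma)-\mathcal E(\sigma_\varepsilon)\ge m\log\frac m{\varepsilon|\Gamma|}-m\log\frac m{|\Gamma|}=m|\log\varepsilon| .
$$
The quotient defining the slope is therefore at least $\sqrt m\,|\log\varepsilon|/\varepsilon\ge\sqrt c\,|\log\varepsilon|^{1/4}$, which tends to $\infty$. ∎
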